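\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\argmax}{\mathop{\mathrm{argmax}}}
\newcommand{\esssup}{\mathop{\mathrm{ess\,sup}}}
\newcommand{\pen}{\mathrm{pen}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\KK}{\mathsf{K}}

\begin{document}

\title{On the minimal penalty for order estimation\\ in smooth models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the pathwise growth of the likelihood ratio statistic in a compact parametric model is controlled by the smoothness of the parametrization, whatever the singularities of the model. For independent or mixing observations it is $o(\log n)$ in $C^\infty$ models and $O(\log\log n)$ in analytic models. Thus BIC is strongly consistent for every finite list of smooth models, with no assumption on identifiability or Fisher information. No prior bound on the order is needed under a uniformity condition that we verify for mixtures, neural networks and context-free grammars. For independent observations and $d$ parameters, the worst-case growth is exactly $(d/s)\log n$ in $C^s$ models ($s\ge d$) and $d\log\log n$ in analytic models. This identifies the minimal penalty in each class.
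\end{abstract}

\section{Introduction}

In this paper, a model is a family of densities $p_\theta$ (conditional densities, if the observations are dependent) indexed by a compact set $\Theta\subset\mathbb{R}^d$. Suppose we are given a list of models with $d_1<d_2<\cdots$ parameters, one of which contains the true density $p^\star$. The index $k^\star$ of the first such model is called the \emph{order}. The number of components of a mixture, the width of a neural network and the memory of a Markov chain are all orders in this sense.

Write $\ell_n(\theta)$ for the log-likelihood of $n$ observations and $\ell_n^\star$ for its value under $p^\star$. The penalized likelihood estimator
\begin{equation}\label{eq:est}
	\hat k_n=\argmax_k\Big\{\sup_{\theta\in\Theta_k}\ell_n(\theta)-\pen(n,k)\Big\}
\end{equation}
is \emph{strongly consistent} if $\hat k_n\to k^\star$ a.s. The classical choices are the BIC penalty $\frac12d_k\log n$ of Schwarz \cite{Sch78} and the penalty $c\,d_k\log\log n$ of Hannan and Quinn \cite{HQ79}. Whether a penalty is large enough depends on the growth, in the overfitted models, of the likelihood ratio statistic
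$$
	\Lambda_n=\sup_{\theta\in\Theta}\ell_n(\theta)-\ell_n^\star .
$$

In an identifiable model with nonsingular Fisher information, a Taylor expansion gives $\Lambda_n=O(\log\log n)$ \cite{Nis88,SW96}. Overfitted models, however, are usually singular: many parameters represent $p^\star$, and the information is degenerate or infinite. The known consistency results then rest on the local structure of the model, through derivatives or generalized score functions \cite{Ker00,Gas02,LS03,Men26}, or through resolution of singularities. By the latter method, Watanabe \cite{Wat09} shows that $\Lambda_n$ is bounded in probability for i.i.d.\ data when $\log(p^\star/p_\theta)$ is analytic in $\theta$ with values in a suitable $L^q$ space; see \cite{DP17} for the consequences for model selection. Without such structure, global entropy or coding arguments give only $O(\log n)$, with a constant too large for BIC. For instance, the mixtures with Lipschitz kernels in \cite{NN25} require a penalty that grows faster than $\log n$.

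A further difficulty is that no upper bound on $k^\star$ may be known. Csisz\'ar and Shields \cite{CS00} proved that BIC needs no such bound for Markov chains, and raised the question whether a $\log\log n$ penalty would do (see also \cite{Cs02}). Van Handel \cite{vH11} obtained this for orders up to a multiple of $\log n$, by a method meant to extend to models without an explicit maximum likelihood estimator. Gassiat and van Handel \cite{GvH13} carried out such an extension for i.i.d.\ data under a local entropy condition, which they verified for location mixtures. This leaves a general question. For which models is BIC consistent, and what decides whether the minimal penalty is $\log n$ or $\log\log n$?

\subsection{Results of this paper}

Our answer is that smoothness of the map $\theta\mapsto p_\theta$, measured in total variation, is all that is needed.

First, we show that $\Lambda_n=o(\log n)$ in every $C^\infty$ model and $\Lambda_n=O(\log\log n)$ in every analytic model. The observations may be independent or may satisfy a mixing condition, which holds for geometrically ergodic Markov chains on general state spaces. The set of parameters representing $p^\star$ is arbitrary, and no higher moments of $p_\theta/p^\star$ are assumed. In particular, BIC is strongly consistent for every finite list of smooth models.

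Second, for i.i.d.\ data we determine the worst case exactly:
\begin{center}
\begin{tabular}{ll}
\hline
models with $d$ parameters & largest a.s.\ growth of $\Lambda_n$\\
\hline
$C^s$, $s\ge d$ & $(d/s)\log n$\\
$C^\infty$ & $o(\log n)$, and no fixed smaller rate\\
analytic & $d\log\log n$\\
\hline
\end{tabular}
\end{center}
So Schwarz's rate is the minimal one for the class of smooth models, and the rate of Hannan and Quinn is the minimal one for the class of analytic models.

Third, we obtain a bound that is uniform in the order. It gives consistency with no prior bound for mixtures of an arbitrary smooth kernel, for neural networks with smooth activation, and for probabilistic context-free grammars. Markov chains are a simple special case.

\subsection{Comparison with the approach of Gassiat and van Handel}

The method of \cite{vH11,GvH13} requires that a Hellinger ball of radius $\varepsilon$ around $p^\star$ be covered by $(K\varepsilon/\delta)^{\eta}$ brackets of width $\delta$. To check this one must understand how the model folds onto itself near $p^\star$. For location mixtures this is the subject of a separate paper \cite{GvH14}; the resulting theorem needs fewer derivatives than ours, but assumes moments of likelihood ratios.

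We keep the peeling and blocking devices of \cite{vdG00,vH11}, but make no attempt to describe the local geometry. Suppose that $p_\theta$ is a polynomial of degree $D$ in $\theta$. The likelihood ratio is then a polynomial of degree $nD$. On a Hellinger ball of radius $\sqrt{x/n}$, however, it is very close to a polynomial of degree $O(xD)$. Such a polynomial is controlled by its values at $O(xD)^d$ deterministic points, and at each point the likelihood ratio is a supermartingale. Smoothness enters only through the degree and the number of pieces needed to approximate $p_\theta$.

Several ingredients are borrowed. The passage from polynomial to $C^s$ maps, with a loss $d/s$ that vanishes for $C^\infty$ maps, is modelled on Yomdin's proof of the entropy conjecture \cite{Yom87}. Polynomial approximation is a familiar tool for the entropy of mixtures \cite{GvdV01}. The truncated expansion of the likelihood ratio resembles the low-degree method \cite{KWB19}, and our choice of points is the classical one of Fekete and Auerbach.

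\subsection{Organization of the paper}

Section \ref{sec:main} contains the main results and their applications. Section \ref{sec:reduction} derives the upper bounds from a deviation bound for polynomial models, which is proved in Section \ref{sec:proof}. The extremal models are constructed in Section \ref{sec:lower}. The Appendix contains the approximation estimates.

\section{Main results}\label{sec:main}

Let $(X_t)_{t\in\mathbb{Z}}$ be a stationary ergodic process in a standard Borel space with a $\sigma$-finite measure $\mu$. Write $\F_t=\sigma\{X_i:i\le t\}$ and $Z_t=(\ldots,X_{t-2},X_{t-1})$. A \emph{kernel} is a measurable function $g(y|z)$ of an observation $y$ and a past $z$. We put
$$
	\|g\|=\EE\int|g(y|Z_1)|\,\mu(dy).
$$
We assume that the conditional law of $X_t$ given $\F_{t-1}$ has density $p^\star(\cdot|Z_t)$.

A \emph{model} with $d\ge1$ parameters is a family of kernels $p_\theta\ge0$ with $\int p_\theta(y|z)\mu(dy)\le1$, indexed continuously (for each $y,z$) by a compact set $\Theta\subset\mathbb{R}^d$. It \emph{contains} $p^\star$ if $\|p_\theta-p^\star\|=0$ for some $\theta$. We set $\ell_n(\theta)=\sum_{t=1}^n\log p_\theta(X_t|Z_t)$, so that
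$$
	\Lambda_n=\sup_{\theta\in\Theta}\log L_n(\theta),\qquad
	L_n(\theta)=\prod_{t=1}^nf_t(\theta),\qquad
	f_t(\theta)=\frac{p_\theta(X_t|Z_t)}{p^\star(X_t|Z_t)}.
$$
For kernels of memory $r$, this is the usual likelihood given $r$ presample values. The \emph{i.i.d.\ case} is that in which no kernel depends on $z$; then $\|\cdot\|$ is the norm of $L^1(\mu)$. The letter $C$ denotes a finite constant that may change from line to line.

\begin{defn}
A model is $C^s$ if each function $\theta\mapsto p_\theta(y|z)$ extends to a $C^s$ function on a common open set $U\supset\Theta$, with $\sup_{\theta\in U}\|\partial^\alpha p_\theta\|<\infty$ for $|\alpha|\le s$. It is \emph{smooth} if it is $C^s$ for every $s$. It is \emph{analytic} if each of these functions extends holomorphically to a common open set $U\subset\mathbb{C}^d$ containing $\Theta$, with $\sup_{\theta\in U}\|p_\theta\|<\infty$. The extensions are kernels, but need not be densities.
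\end{defn}

For dependent data we need the conditional Hellinger distances
$$
	h_t(\theta)=1-\int\sqrt{p_\theta(y|Z_t)\,p^\star(y|Z_t)}\,\mu(dy)\in[0,1]
$$
to be comparable on average to their mean $h(\theta)=\EE h_t(\theta)$. The following condition takes the place of large-scale typicality in \cite{vH11}.

\begin{defn}
For $\tau\ge1$ let
$$
	\gamma(\tau)=\EE\,\esssup_{\theta\in\Theta}\big|\EE[h_t(\theta)|\F_{t-\tau}]-h(\theta)\big|.
$$
The model is \emph{mixing} if $\gamma(\tau)\le Ce^{-c\tau}$ for some $c>0$.
\end{defn}

\begin{rem}\label{rem:mix}
In the i.i.d.\ case $\gamma=0$. If $p^\star$ and the $p_\theta$ have memory at most $r$, then $\gamma(\tau)\le\beta(\tau-r)$ for $\tau>r$, where $\beta$ is the absolute regularity coefficient of $(X_t)$. This coefficient decays exponentially for geometrically ergodic Markov chains \cite[Theorem 3.7]{Bra05}. More generally, if every $h_t(\theta)$ is within $\zeta$ of a $[0,1]$-valued function of $X_{t-r},\ldots,X_{t-1}$, then $\gamma(\tau)\le\beta(\tau-r)+2\EE\zeta$. Infinite memory with exponential forgetting is therefore allowed.
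\end{rem}

We now state the main results.

\begin{thm}\label{thm:main}
Consider a mixing model with $d$ parameters. Almost surely,
$$
	\limsup_{n\to\infty}\frac{\Lambda_n}{\log n}\le0\ \text{ if it is smooth},\qquad
	\limsup_{n\to\infty}\frac{\Lambda_n}{\log\log n}\le15\,d\ \text{ if it is analytic}.
$$
\end{thm}

\begin{thm}\label{thm:iid}
In the i.i.d.\ case, the following hold a.s.\ for a model with $d$ parameters.
\begin{enumerate}
\item[(a)] If the model is $C^s$ with $s\ge d$, then $\limsup_n\Lambda_n/\log n\le d/s$.
\item[(b)] If the model is analytic, then $\limsup_n\Lambda_n/\log\log n\le d$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:lower}
Let $d,s\ge1$, and let $\omega_n>0$ satisfy $\omega_n=o(\log n)$. In the i.i.d.\ case there exist models with $d$ parameters, containing $p^\star$, of each of the following kinds:
\begin{enumerate}
\item[(a)] a $C^s$ model with $\liminf_n\Lambda_n/\log n\ge d/s$ a.s.;
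\item[(b)] an analytic model with $\limsup_n\Lambda_n/\log\log n\ge d$ a.s.;
\item[(c)] a smooth model with $\Lambda_n/\omega_n\to\infty$ a.s.
\end{enumerate}
\end{thm}

Consider now a list of models with $d_1<d_2<\cdots$, at least one of which contains $p^\star$. An index $k$ marks quantities that belong to the $k$th model. We will use the envelope condition
\begin{equation}\label{eq:wald}
	\EE\,\sup_k\sup_{\theta\in\Theta_k}\log^+f_1(\theta)<\infty .
\end{equation}
By Lemma \ref{lem:approx}, it holds for any finite list of models that are analytic, or $C^s$ with $s\ge d_k$.

\begin{cor}\label{cor:finite}
Fix $d_1<\cdots<d_{\bar k}$, and consider lists of $\bar k$ models with these numbers of parameters.
\begin{enumerate}
\item[(a)] If the models are smooth and mixing, the penalty $c\,d_k\log n$ is strongly consistent for every $c>0$. If they are analytic and mixing, so is $c\,(d_1+\cdots+d_k)\log\log n$ for every $c>15$.
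\item[(b)] In the i.i.d.\ case, the penalty $c_k\log\log n$ is strongly consistent for all analytic lists if $c_k-c_{k-1}>d_k$ for all $k\ge2$. It fails for some nested analytic list if $c_k-c_{k-1}<d_k$ for some $k\ge2$. The same holds for $c_k\log n$ and $C^s$ lists, $s\ge d_{\bar k}$, with $d_k/s$ in place of $d_k$.
\item[(c)] A penalty with $\pen(n,k)-\pen(n,k-1)=o(\log n)$ for some $k\ge2$ fails for some nested smooth i.i.d.\ list.
\end{enumerate}
\end{cor}

\begin{proof}
We first rule out underestimation, by Wald's argument. If $k<k^\star$, then $h(\theta)>0$ for every $\theta\in\Theta_k$, so $\EE\log f_1(\theta)\le2\log(1-h(\theta))<0$. By continuity, \eqref{eq:wald} and monotone convergence, each $\theta$ has a neighborhood $W$ with $\EE\sup_W\log f_1<0$. Compactness and the ergodic theorem give $\limsup_n\Lambda_{n,k}/n<0$, whereas $\Lambda_{n,k^\star}\ge0$. Hence a penalty that is $o(n)$ for each $k$ is strongly consistent as soon as, eventually a.s.,
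\begin{equation}\label{eq:over}
	\Lambda_{n,k}<\pen(n,k)-\pen(n,k^\star)\quad\text{for all }k>k^\star.
\end{equation}
The positive assertions now follow from Theorems \ref{thm:main} and \ref{thm:iid}.

For the negative assertions, take the appropriate model of Theorem \ref{thm:lower} as the $k$th model, and repeat it (with dummy parameters) for all larger indices. Choose a member $p'\ne p^\star$ of it. Let the $(k-1)$th model be $\{p^\star,p'\}$, and let all earlier ones be $\{p'\}$. Then $k^\star=k-1$ and $\Lambda_{n,k^\star}=0$ eventually, so the $k$th model is preferred to the true one infinitely often.
\end{proof}

For example, if $d_k=k$, then BIC is strongly consistent for all i.i.d.\ lists of class $C^{2\bar k+1}$, but not for all lists of class $C^{2\bar k-1}$.

To treat infinite lists we need a quantitative measure of smoothness.

\begin{defn}\label{defn:approx}
Let $N,D\ge1$ be integers. An \emph{$(N,D,\varepsilon)$-approximation} of a model consists of
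\begin{itemize}
\item a cover of $\Theta$ by $N$ subsets $Q$;
\item for each $Q$, kernels $q^Q_\theta$ that are polynomials of degree at most $D$ in $\theta$;
\item a kernel $\rho\ge0$ and a measurable set $G$ of pairs $(y,z)$,
\end{itemize}
such that
$$
	|p_\theta-q_\theta^Q|\le\rho\ \text{ on }G\text{ for all }\theta\in Q,\qquad
	\|\rho\|+\PP[(X_1,Z_1)\notin G]\le\varepsilon .
$$
Let $\DD(\varepsilon)$ be the smallest value of $N^{1/d}D$ over all such approximations. The \emph{complexity} of the model is
$$
	\KK(n)=\DD(n^{-6})\,\min\{\tau\ge1:\gamma(\tau)\le n^{-3}\}\in[1,\infty].
$$
\end{defn}

\begin{thm}\label{thm:uniform}
For any list of models, eventually as $n\to\infty$ a.s.,
$$
	\Lambda_{n,k}\le5\,d_k\log\big(\KK_k(2n)\log n\big)\quad\text{for all }k\le n.
$$
\end{thm}

\begin{cor}\label{cor:infinite}
Consider an infinite list satisfying \eqref{eq:wald}, and put $\KK^\ast(n)=\max\{\KK_k(n):d_k\le n\}$. The estimator \eqref{eq:est}, maximized over all $k\ge1$, is strongly consistent for $\pen(n,k)=d_k\varpi(n)$ whenever $\varpi(n)=o(n)$ and
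$$
	\liminf_{n\to\infty}\frac{\varpi(n)}{\log(\KK^\ast(2n)\log n)}>\frac{5\,d_{k^\star+1}}{d_{k^\star+1}-d_{k^\star}}.
$$
In particular, BIC is strongly consistent if $\KK^\ast(n)=n^{o(1)}$. If $\KK^\ast(n)\le(\log n)^{O(1)}$, any $\varpi(n)=o(n)$ with $\varpi(n)/\log\log n\to\infty$ will do.
\end{cor}

\begin{proof}
We check \eqref{eq:over}. If $d_k\le n$, it follows from Theorem \ref{thm:uniform}, as $d_k/(d_k-d_{k^\star})$ decreases in $k>k^\star$. If $d_k>n$, its right side is at least $n\varpi(n)/2$ for large $n$, while $\sup_k\Lambda_{n,k}=O(n)$ by \eqref{eq:wald} and the ergodic theorem.
\end{proof}

\begin{ex}[Mixtures]
Let $\{g_\xi\}$ be a smooth i.i.d.\ model with $l$ parameters. Let the $k$th model consist of the mixtures $\sum_{j\le k}w_jg_{\xi_j}$, so that $d_k=k(l+1)-1\ge kl$. An $(N,D,\varepsilon)$-approximation of $\{g_\xi\}$, applied to each component, is an $(N^k,D+1,\varepsilon)$-approximation of the mixtures with the same $\rho$ and $G$. Thus $\DD_k\le2\DD$ for all $k$, where $\DD$ refers to $\{g_\xi\}$. Moreover, every mixture is bounded by $\sup_\xi g_\xi$, which gives \eqref{eq:wald}.

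By Lemma \ref{lem:approx}, BIC is strongly consistent with no prior bound. The $\log\log n$ conclusion of Corollary \ref{cor:infinite} holds if $\{g_\xi\}$ is analytic. No linear independence of the $g_\xi$ or their derivatives is involved. By Remark \ref{rem:mix}, the same holds for mixtures of transition densities of fixed memory when the observed chain is geometrically ergodic.
\end{ex}

\begin{ex}[Neural networks]
Let $X_t=(U_t,Y_t)\in[-1,1]^l\times\{\pm1\}$ be i.i.d., and let $\mu$ be the product of the law of $U_t$ and counting measure. Put $p_\theta(u,y)=1/(1+e^{-y\psi_\theta(u)})$, where $\psi_\theta$ is a network with $b$ hidden layers of $k$ units and a $C^\infty$ activation function. Suppose that the incoming weights and bias of each unit have $\ell^1$ norm at most $B$, with $b,B$ fixed.

All inputs to the nonlinearities then lie in an interval that does not depend on $k$. Replace the activation and the logistic function by polynomials of degree $D$ that are accurate to $\varepsilon$ on a slightly larger interval. This changes $p_\theta$ by $O(\varepsilon)$, uniformly in $k$, and yields a polynomial in $\theta$ of degree at most $(D+1)^{b+1}$. By the theorems of Jackson and Bernstein we may take $D=\varepsilon^{-o(1)}$, and $D=O(\log(1/\varepsilon))$ for a real analytic activation. As $p^\star$ is bounded below, \eqref{eq:wald} holds. So BIC selects the width with no prior bound, and the $\log\log n$ conclusion holds for analytic activations.
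\end{ex}

\begin{ex}[Grammars]
Let $X_t$ be i.i.d.\ words over a finite alphabet. Let the $k$th model consist of the probabilistic context-free grammars in Chomsky normal form with $k$ nonterminals. The probability of a word $y$ is a polynomial of degree less than $2|y|$ in the rule probabilities. Suppose that $|X_1|$ has an exponential tail, as it does for a subcritical grammar. Taking $\rho=0$ and $G=\{|y|\le C\log(2/\varepsilon)\}$ gives $\DD_k(\varepsilon)\le C\log(2/\varepsilon)$ for all $k$. Condition \eqref{eq:wald} holds because $X_1$ has finite entropy. Both conclusions of Corollary \ref{cor:infinite} therefore apply to the number of nonterminals.
\end{ex}

\begin{ex}[Markov chains]
Let $(X_t)$ be an irreducible aperiodic chain of order $r^\star$ on a finite alphabet $\mathsf{A}$. The chains of order $r$ form a model with $d_r=|\mathsf{A}|^r(|\mathsf{A}|-1)$ that is affine in $\theta$. By Remark \ref{rem:mix}, $\KK^\ast(n)\le C\log n$. Hence eventually $\Lambda_{n,r}\le11\,d_r\log\log n$ for all $r$, the case $d_r>n$ being trivial.

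The statistic in \cite{vH11} uses no presample values. For $r>r^\star$ it is at most $\sup_\theta\sum_{t=r+1}^n\log f_t(\theta)+Cr$. This is at most $2\Lambda_{n,r}+Cr$, since $(p_\theta+p^\star)/2$ belongs to the model and $\log f\le2\log\frac{1+f}2$. So for aperiodic chains the main theorem of \cite{vH11} holds without a cutoff.
\end{ex}

\begin{rem}
The extremal lists in Corollary \ref{cor:finite} are artificial. They show that no general theorem can do better; a particular list may admit a smaller penalty. We do not know the best constant in Theorem \ref{thm:main} for dependent data. Our hypotheses also exclude unbounded parameter sets, and hidden Markov models whose filter may forget arbitrarily slowly, as in \cite{GK00}.
\end{rem}

\section{Reduction to a deviation bound}\label{sec:reduction}

The upper bounds all follow from one inequality for polynomial models, which is proved in Section \ref{sec:proof}. Let $V$ be a finite-dimensional space of real polynomials on $\mathbb{R}^d$ that contains the constants. Let $V^j$ be the span of the products of $j$ elements of $V$. A \emph{growth function} for $V$ is a nondecreasing log-concave function $R$ on $[0,\infty)$ such that $R(0)=1$ and $R(j)\ge\max(1+j,\dim V^j)$ for integers $j\ge1$. For the polynomials of degree at most $D$ we may take $R(j)=\prod_{i=1}^d(1+jD/i)=\binom{jD+d}{d}$.

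\begin{prop}\label{prop:deviation}
Let $S\subset\mathbb{R}^d$ be bounded, and let $R$ be a growth function for $V$. For $\theta\in S$ let $\tilde p_\theta\ge0$ be a kernel with $\int\tilde p_\theta\,d\mu\le1$, and suppose that each function $\theta\mapsto\tilde p_\theta(y|z)$ is the restriction of an element of $V$. Define $\tilde L_m$ and $\tilde h_t$ from $\tilde p_\theta$ as in Section \ref{sec:main}. Let $n,\tau\ge1$. Suppose that an event $F$ and a nonrandom function $a:S\to[0,1]$ satisfy, for each $\theta\in S$,
\begin{equation}\label{eq:typical}
	\sum_{t=1}^{2n}\big|\EE[\tilde h_t(\theta)|\F_{t-\tau}]-a(\theta)\big|\le1\quad\text{a.s.\ on }F.
\end{equation}
Then for all $x>0$ and all integers $J\ge10^5\tau x$,
$$
	\PP\Big[F\cap\Big\{\max_{n\le m\le2n}\sup_{\theta\in S}\tilde L_m(\theta)\ge e^x\Big\}\Big]\le8R(J)\,e^{-x}.
$$
\end{prop}

The sample size enters the bound only through $\tau$. We first extend the inequality to models that are approximately polynomial.

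\begin{lem}\label{lem:transfer}
Let $n,\tau\ge1$ and $x>0$.
\begin{enumerate}
\item[(a)] If a model has an $(N,D,\varepsilon)$-approximation with $\varepsilon\le1$, and $J=\lceil10^5\tau x\rceil$, then
$$
	\PP\Big[\max_{n\le m\le2n}\Lambda_m\ge x+1\Big]\le8N\binom{JD+d}{d}e^{-x}+12n\sqrt\varepsilon+2n\gamma(\tau).
$$
\item[(b)] In the i.i.d.\ case, suppose that $|p_\theta(y)-q_\theta(y)|\le\rho(y)$ for all $y$ and all $\theta\in S\subset\Theta$, where each $\theta\mapsto q_\theta(y)$ lies in $V$ and $\|\rho\|<\infty$. Then
$$
	\PP\Big[\max_{n\le m\le2n}\sup_{\theta\in S}\log L_m(\theta)\ge x+4n\|\rho\|\Big]\le8R(\lceil10^5x\rceil)\,e^{-x}.
$$
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\eta(z)=\int\rho(y|z)\mu(dy)$ and $\eta_t=\eta(Z_t)$. For a set $Q$ of the cover and $\theta\in Q$, define
$$
	\tilde p_\theta=\frac{q^Q_\theta+\rho}{1+2\eta}\,\one_G,
$$
with $\tilde p_\theta=0$ where $\eta=\infty$. On $G$ we have $p_\theta\le q^Q_\theta+\rho\le p_\theta+2\rho$. Thus $\tilde p_\theta$ is a nonnegative kernel of mass at most one, polynomial in $\theta$. If $(X_t,Z_t)\in G$ for all $1\le t\le m$, then
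\begin{equation}\label{eq:dominate}
	L_m(\theta)\le\exp\Big(2\sum_{t=1}^m\eta_t\Big)\tilde L_m(\theta).
\end{equation}
We also have $\int\one_G|\tilde p_\theta-p_\theta|\,d\mu\le4\eta$. Applying the Cauchy--Schwarz inequality on $G$ and on its complement gives
$$
	|\tilde h_t(\theta)-h_t(\theta)|\le\zeta_t:=2\sqrt{\eta_t}+\PP[(X_t,Z_t)\notin G\,|\,\F_{t-1}]^{1/2},
	\qquad\EE\zeta_t\le3\sqrt\varepsilon .
$$
Let $\delta_t$ be the essential supremum in the definition of $\gamma(\tau)$. Let $F$ be the event that
$$
	(X_t,Z_t)\in G\text{ for }1\le t\le2n,\qquad
	\sum_{t=1}^{2n}2\eta_t\le1,\qquad
	\sum_{t=1}^{2n}\big(\delta_t+\EE[\zeta_t|\F_{t-\tau}]\big)\le1 .
$$
By Markov's inequality, $\PP[F^c]\le6n\varepsilon+6n\sqrt\varepsilon+2n\gamma(\tau)$. The event $F$ is the same for all $Q$, and \eqref{eq:typical} holds with $a=h$. Apply Proposition \ref{prop:deviation} to each $Q$ and use \eqref{eq:dominate}.

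(b) Make the same construction with no exceptional set. Now $\eta_t=\|\rho\|$ and $\tilde h_t(\theta)$ are nonrandom, so Proposition \ref{prop:deviation} applies with $\tau=1$, $a=\tilde h_1$ and $F$ the whole space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Fix $n$ and a model with $\KK(2n)<\infty$. Choose $N,D,\tau$ that attain $\KK(2n)=N^{1/d}D\tau$, and put $A=\KK(2n)\log n$ and $x=4d\log A$. With $J=\lceil10^5\tau x\rceil$,
$$
	N\binom{JD+d}{d}\le N\Big(e+\frac{eJD}{d}\Big)^d\le\big(3\cdot10^6\,\KK(2n)\log A\big)^d\le A^{2d}
$$
once $n$ exceeds a universal constant. Lemma \ref{lem:transfer}(a) with $\varepsilon=(2n)^{-6}$ gives
$$
	\PP\Big[\max_{n\le m\le2n}\Lambda_m\ge4d\log A+1\Big]\le8(\log n)^{-2d}+7(2n)^{-2}.
$$
Since $d_k\ge k$, the sum of these bounds over $k\le2n$ is at most $16(\log n)^{-2}+7/(2n)$. This is summable along $n=2^i$. As each $\KK_k$ is nondecreasing, the result follows from the Borel--Cantelli lemma.
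\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By mixing and Lemma \ref{lem:approx}, we have $\KK(n)=n^{o(1)}$ for a smooth model and $\KK(n)\le C(\log n)^2$ for an analytic one. Apply Theorem \ref{thm:uniform} to a list consisting of this model alone.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iid}(a)]
Lemma \ref{lem:approx}(a) with $\nu=\lceil n^{1/s}\rceil$ covers $\Theta$ by at most $Cn^{d/s}$ sets. On each of them, Lemma \ref{lem:transfer}(b) applies with polynomials of degree $s$ and $\|\rho\|\le C/n$. For $\varepsilon>0$ and $x=(d/s+\varepsilon)\log n$, we obtain
$$
	\PP\Big[\max_{n\le m\le2n}\Lambda_m\ge x+C\Big]\le C(\log n)^dn^{-\varepsilon},
$$
which is summable along $n=2^i$.
\end{proof}

For analytic models the same argument would give the constant $d+1$. We gain one unit because the parameters that fit the data lie close to an analytic hypersurface.

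\begin{proof}[Proof of Theorem \ref{thm:iid}(b)]
By compactness, it suffices to bound the supremum over a neighborhood of a given point of $\Theta$, which we take to be the origin. By Cauchy's formula, there is a closed polydisc $\Delta_0\subset U$ around $0$ such that $\bar p=\sup_{\Delta_0}|p_\theta|$ is integrable. For a measurable set $B$, the function
$$
	\phi(\theta)=\int_B(p_\theta-p^\star)\,d\mu
$$
is holomorphic and bounded in the interior of $\Delta_0$. If it vanishes identically for every $B$, then $L_n=1$ on $\Theta\cap\Delta_0$ a.s., and we are done. Otherwise fix $B$ with $\phi\not\equiv0$. After a real linear change of coordinates, $\phi(\theta_1,0,\ldots,0)$ vanishes at $0$ to some finite order $b\ge0$.

We use the Weierstrass division theorem with bounds \cite[Theorem 6.1.1]{Hor90}. It provides a polydisc $\Delta\subset\Delta_0$ around $0$ on which every bounded holomorphic function $g$ can be written uniquely as
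$$
	g=v\phi^3+w,\qquad\sup_\Delta|v|+\sup_\Delta|w|\le C\sup_\Delta|g|,
$$
with $v,w$ holomorphic and $w$ a polynomial in $\theta_1$ of degree less than $3b$. Split $\Theta\cap\frac12\Delta$ into the set $S$ where $|\phi|\le n^{-1/3}$ and the remaining set $S'$.

\emph{The set $S$.} Divide $g(\theta)=p_\theta(y)$ for each $y$. The remainder $w$ depends linearly and continuously on $g$, hence measurably on $y$. Let $q_\theta(y)$ be the real part of the Taylor polynomial of $w$ of degree $D=\lceil2\log n\rceil$. By Cauchy's estimates, for $\theta\in S$,
$$
	|p_\theta-q_\theta|\le C\bar p\,(|\phi(\theta)|^3+e^{-D/2})\le C\bar p/n.
$$
The polynomial $q$ has degree at most $3b$ in $\theta_1$ and at most $D$ in each other variable. Such polynomials admit the growth function $R(j)=(1+(3b+1)j)(1+Dj)^{d-1}$. Lemma \ref{lem:transfer}(b) with $x=(d+\varepsilon)\log\log n$ gives
$$
	\PP\Big[\max_{n\le m\le2n}\sup_S\log L_m\ge x+C\Big]\le C(\log\log n)^d(\log n)^{-1-\varepsilon}.
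$$

\emph{The set $S'$.} Since $|\phi(\theta)|\le\|p_\theta-p^\star\|\le\sqrt{8h(\theta)}$, we have $h\ge n^{-2/3}/8$ on $S'$. Cover $S'$ by $O(n^{2d})$ subsets of diameter at most $n^{-2}$. On a subset containing a point $\vartheta$, Cauchy's estimates give $p_\theta\le p^+:=p_\vartheta+C\bar p/n^2$. For large $n$,
$$
	\int\sqrt{p^+p^\star}\,d\mu\le1-h(\vartheta)+C/n\le1-n^{-2/3}/16 .
$$
The square root of the likelihood ratio of $p^+$ is thus a supermartingale, with mean at most $e^{-n^{1/3}/16}$ at time $n$. Hence
$$
	\PP\Big[\max_{n\le m\le2n}\sup_{S'}L_m\ge1\Big]\le Cn^{2d}e^{-n^{1/3}/16}.
$$
Both bounds are summable along $n=2^i$, and $\varepsilon>0$ is arbitrary.
\end{proof}

\section{Proof of Proposition \ref{prop:deviation}}\label{sec:proof}

Only the kernels $\tilde p_\theta$ appear in this section, so we drop the tildes. We will use repeatedly the maximal inequality $\PP[\sup_mY_m\ge c]\le Y_0/c$ for a nonnegative supermartingale with nonrandom initial value.

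\subsection{Preliminary computations}

Put $u_t=f_t-1$, and expand in a complex variable $\lambda$:
$$
	\prod_{t=1}^m(1+\lambda u_t(\theta))=\sum_{j\ge0}e_{j,m}(\theta)\lambda^j .
$$
Then $L_m=\sum_je_{j,m}$, and for every outcome the function $e_{j,m}$ of $\theta$ belongs to $V^j$. Cauchy's inequality on the circle $|\lambda|=2$ gives
\begin{equation}\label{eq:cauchy}
	|e_{j,m}(\theta)|\le2^{-j}M_m(\theta),\qquad
	M_m(\theta):=\frac1{2\pi}\int_0^{2\pi}\prod_{t=1}^m|1+2e^{i\varphi}u_t(\theta)|\,d\varphi .
\end{equation}
Write $H_m(\theta)=\sum_{t=1}^mh_t(\theta)$, which is $\F_{m-1}$-measurable.

\begin{lem}\label{lem:super}
For each $\theta\in S$, the processes $L_m$, $\sqrt{L_m}\,e^{H_m}$ and $M_me^{-36H_m}$ are nonnegative supermartingales started at $1$.
\end{lem}

\begin{proof}
The first two assertions follow from
$$
	\epsilon_t:=1-\EE[f_t|\F_{t-1}]\ge0,\qquad
	\EE[\sqrt{f_t}\,|\F_{t-1}]=1-h_t\le e^{-h_t}.
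$$
For the third, note that $|1+w|-1-\mathrm{Re}\,w\le\min(|w|^2/2,\,2|w|)$ for complex $w$. If $f_t\le4$, then $u_t^2\le9(\sqrt{f_t}-1)^2$. If $f_t\ge4$, then $u_t\le3(\sqrt{f_t}-1)^2$. So for $|\lambda|=2$,
$$
	|1+\lambda u_t|\le1+u_t\,\mathrm{Re}\,\lambda+18(\sqrt{f_t}-1)^2 .
$$
As $\EE[(\sqrt{f_t}-1)^2|\F_{t-1}]=2h_t-\epsilon_t$, we obtain
$$
	\EE\big[\,|1+\lambda u_t|\,\big|\F_{t-1}\big]\le1+2\epsilon_t+18(2h_t-\epsilon_t)\le e^{36h_t}.
$$
Thus $e^{-36H_m}\prod_{t\le m}|1+\lambda u_t|$ is a supermartingale. Now average over $\lambda$.
\end{proof}

\subsection{Control of $H_n$}

On the event $F$, the random quantity $H_n(\theta)$ can be replaced by $na(\theta)$. We need this only for one $\theta$ at a time.

\begin{lem}\label{lem:fixed}
For each $\theta\in S$ and $v\ge1$,
\begin{align}
	\PP\Big[F\cap\Big\{\max_{m\le2n}\log M_m(\theta)\ge144\,na(\theta)+110\,\tau v\Big\}\Big]&\le2e^{-v},\label{eq:M}\\
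	\PP\Big[F\cap\Big\{\max_{n\le m\le2n}\log L_m(\theta)\ge5\tau v-na(\theta)\Big\}\Big]&\le2e^{-v}.\label{eq:L}
\end{align}
\end{lem}

\begin{proof}
Let $\bar h_t=\EE[h_t|\F_{t-\tau}]$. Since $0\le h_t\le1$, convexity gives
$$
	\EE[e^{h_t}|\F_{t-\tau}]\le e^{2\bar h_t},\qquad
	\EE[e^{-h_t}|\F_{t-\tau}]\le e^{-\bar h_t/2}.
$$
Condition successively along each residue class modulo $\tau$, and combine the $\tau$ classes by H\"older's inequality. This yields
$$
	\EE\exp\Big(\frac1\tau\sum_{t=1}^{2n}(h_t-2\bar h_t)\Big)\le1,\qquad
	\EE\exp\Big(\frac1\tau\sum_{t=1}^{n}\big(\tfrac12\bar h_t-h_t\big)\Big)\le1 .
$$
By Markov's inequality and \eqref{eq:typical}, each of the bounds
$$
	H_{2n}<4na+2+\tau v,\qquad H_n>\tfrac12(na-1)-\tau v
$$
holds on $F$ outside an event of probability at most $e^{-v}$. By Lemma \ref{lem:super}, each of the bounds
$$
	\log M_m<36H_m+v,\qquad\log L_m<2v-2H_m
$$
holds for all $m$ outside an event of probability at most $e^{-v}$. Combine these, using that $H_m$ is nondecreasing and $\tau,v\ge1$.
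\end{proof}

\subsection{Interpolation}

The next lemma replaces the bracketing entropy estimate of \cite{vH11}. It holds for an arbitrary subset of $S$, which is why the shape of the Hellinger balls plays no role.

\begin{lem}\label{lem:nodes}
For each nonempty $T\subset S$ there are nonrandom sets $T_j\subset T$ with $|T_j|\le R(j)$, $j\ge1$, such that for all $m,J\ge1$
\begin{equation}\label{eq:nodes}
	\sup_{\theta\in T}L_m(\theta)\le2\sum_{\vartheta\in T_J}L_m(\vartheta)+2\sum_{j\ge J}2^{-j}\sum_{\vartheta\in T_j}M_m(\vartheta).
\end{equation}
\end{lem}

\begin{proof}
Let $w_1,\ldots,w_r$ be a basis of the space of restrictions of $V^j$ to $T$, so that $r\le R(j)$. The function $|\det(w_i(\vartheta_l))_{i,l\le r}|$ on $T^r$ is bounded and not identically zero. Choose $T_j=\{\vartheta_1,\ldots,\vartheta_r\}$ at which it is at least half its supremum. By Cramer's rule, for $\theta\in T$ and $w\in V^j$ we have $w(\theta)=\sum_lc_l(\theta)w(\vartheta_l)$ with $|c_l(\theta)|\le2$. Hence
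$$
	\sup_T|w|\le2\sum_{\vartheta\in T_j}|w(\vartheta)|\quad\text{for all }w\in V^j .
$$
Apply this to $e_{j,m}\in V^j$ for each $j>J$, using \eqref{eq:cauchy}. Apply it also to $\sum_{j\le J}e_{j,m}\in V^J$, whose modulus at any point is at most $L_m+2^{-J}M_m$ by \eqref{eq:cauchy}. Adding the estimates gives \eqref{eq:nodes}.
\end{proof}

\subsection{Peeling and end of the proof}

\begin{proof}[Proof of Proposition \ref{prop:deviation}]
Write $\Gamma=10^5$. We may assume that $x\ge1$ and $R(J)\le e^x$, as the bound is trivial otherwise. Then $\Gamma\tau\le J\le R(J)\le e^x$. Since $\log R$ is concave and vanishes at $0$,
\begin{equation}\label{eq:growth}
	\log R(j)\le\frac jJ\,x\le\frac{j}{\Gamma\tau}\quad\text{for }j\ge J.
\end{equation}
Put $J_i=2^iJ$, and partition $S$ into the sets
$$
	S^0=\Big\{na\le\frac{J}{1000}\Big\},\qquad
	S^i=\Big\{\frac{J_i}{2000}<na\le\frac{J_i}{1000}\Big\},\quad i\ge1.
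$$
On each nonempty $S^i$ we use \eqref{eq:nodes} with $J_i$ in place of $J$, and denote the sets of nodes by $S^i_j$. Put $v_j=3j/(\Gamma\tau)$, which is at least $1$ for $j\ge J$. Below we work on $F$, and all bounds hold simultaneously for $n\le m\le2n$.

\emph{The remainder.} Apply \eqref{eq:M} with $v=v_j$ at each point of $S^i_j$, for all $j\ge J_i$. By \eqref{eq:growth}, the total exceptional probability is at most
$$
	2\sum_{j\ge J_i}e^{-2j/(\Gamma\tau)}\le2\Gamma\tau\,e^{-2J_i/(\Gamma\tau)}\le2e^xe^{-2^{i+1}x}\le2e^{-2^ix}.
$$
Outside the exceptional event, for every $j\ge J_i$,
$$
	2^{-j}\sum_{\vartheta\in S^i_j}M_m(\vartheta)\le\exp\Big(-j\log2+0.144\,j+\frac{331\,j}{\Gamma}\Big)\le e^{-j/2}.
$$
As $J_i\ge\Gamma$, the second term of \eqref{eq:nodes} is then at most $1/2$.

\emph{The main term for $i\ge1$.} Apply \eqref{eq:L} with $v=v_{J_i}$ at each point of $S^i_{J_i}$. Outside an event of probability at most $2e^{-2^{i+1}x}$,
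$$
	2\sum_{\vartheta\in S^i_{J_i}}L_m(\vartheta)\le2\exp\Big(\frac{16J_i}{\Gamma}-\frac{J_i}{2000}\Big)\le\frac12 .
$$
Together with the remainder, this gives $\sup_{S^i}L_m\le1<e^x$.

\emph{The main term for $i=0$.} The sum $\sum_{\vartheta\in S^0_J}L_m(\vartheta)$ is a nonnegative supermartingale with initial value at most $R(J)$. It stays below $e^x/4$ outside an event of probability at most $4R(J)e^{-x}$. In that case $\sup_{S^0}L_m<e^x/2+1/2<e^x$.

The exceptional probabilities add up to at most
$$
	4R(J)e^{-x}+2\sum_{i\ge0}e^{-2^ix}+2\sum_{i\ge1}e^{-2^{i+1}x}\le8R(J)e^{-x}.\qedhere
$$
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

Both constructions rest on the same idea. A single observation falls in a rare set, and the parameter is tuned to place mass exactly there. The gain is the logarithm of the number of positions that the parametrization can resolve.

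\subsection{Smooth models}

Let $X_t$ be uniform on $(0,1]$, and let $\Theta=[0,1]^d$. Let $\nu_i\ge1$ be integers, to be chosen below. For each $i\ge1$, the part of $\Theta$ with $1/(i+1)\le\theta_1\le1/i$ contains $\nu_i^d$ cubes with disjoint interiors and side $b_i=1/(i(i+1)\nu_i)$. Let $\psi_{ij}$, $j\le\nu_i^d$, be rescaled copies of a fixed smooth bump function with values in $[0,1]$. Each is supported in the interior of one cube and equals $1$ at its center. Divide $(0,i2^{-i}]$ into $\nu_i^d$ intervals $I_{ij}$ of equal length, and define
$$
	p_\theta(y)=1+\sum_{i,j}2^{-i}\psi_{ij}(\theta)\Big(\frac{\one_{I_{ij}}(y)}{|I_{ij}|}-1\Big).
$$
For each $\theta$ at most one term is nonzero. Thus $p_\theta$ is a density, and $p_0=p^\star$. Each $y$ lies in only finitely many $I_{ij}$, and the factor in parentheses has norm at most $2$. It follows that the model is $C^s$ whenever $2^{-i}b_i^{-s}\to0$.

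The probability that none of $X_1,\ldots,X_{2^i}$ falls in $(0,i2^{-i}]$ is at most $e^{-i}$. So a.s., for all large $i$, one of them falls in some $I_{ij}$. At the center of the corresponding cube we have $p_\theta\ge\nu_i^d/i$ on $I_{ij}$ and $p_\theta\ge1-2^{-i}$ everywhere. Therefore
$$
	\Lambda_n\ge d\log\nu_i-\log i-4\quad\text{for }2^i\le n<2^{i+1}.
$$
The choice $\nu_i=\lceil2^{i/s}i^{-3}\rceil$ proves (a).

For (c), let $\bar\omega_i$ be the maximum of $\sqrt i$ and the numbers $\omega_n$ with $2^i\le n<2^{i+1}$. Then $\bar\omega_i=o(i)$. Take $\nu_i=\lceil\exp\sqrt{i\bar\omega_i}\,\rceil$. The model is smooth because $\log\nu_i=o(i)$, and $(d\log\nu_i-\log i)/\bar\omega_i\to\infty$.

\subsection{Analytic models}

The observations are pairs $(i,y)\in\{1,2,\ldots\}\times(\mathbb{R}/2\pi\mathbb{Z})^{d-1}$, and $\mu$ is counting measure times the uniform probability. Let $\Phi_i$ be the product over the $d-1$ coordinates of the Fej\'er kernel $\sum_{|l|<i}(1-|l|/i)e^{\sqrt{-1}\,ly}$, with $\Phi_i=1$ if $d=1$. It has mean one and satisfies $0\le\Phi_i\le\Phi_i(0)=i^{d-1}$. With a normalizing constant $c$, put
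$$
	p^\star(i,y)=\pi_i:=c\,(i!)^{-(d+1)},\qquad g_\xi(i,y)=2^{-i}\Phi_i(y-\xi),
$$
and
$$
	p_\theta=(1-w)p^\star+wg_\xi,\qquad\theta=(w,\xi)\in[0,1]\times[0,2\pi]^{d-1}.
$$
If the coordinates of $\xi$ have imaginary parts at most $\delta$ in modulus, then $|\Phi_i(y-\xi)|\le(ie^{i\delta})^{d-1}$. Taking $\delta$ small shows that the model is analytic.

Let $n_i=\lceil1/(i\pi_i)\rceil$ and $w_i=2^i/n_i$, with $i$ so large that $w_i\le1/2$. Consider the event that some $X_t$ with $n_{i-1}<t\le n_i$ has first coordinate $i$. These events are independent, with probabilities asymptotic to $1/i$. So infinitely many of them occur a.s.

Fix $t\le n_i$, condition on $X_t=(i,y)$, and take $\theta=(w_i,y)$. Then
$$
	f_t(\theta)\ge\frac{i^{d-1}}{n_i\pi_i}\ge\frac{i^d}2 .
$$
For $t'\ne t$ we have $f_{t'}(\theta)\ge1+w_iv(X_{t'})$, where $v(j,y')=\one_{j<i}\,g_y(j,y')/\pi_j-1$. Under $p^\star$,
$$
	\EE v=-2^{1-i},\qquad
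	\EE v^2\le1+\sum_{j<i}\frac{4^{-j}j^{d-1}}{\pi_j}\le\frac{C4^{-i}i^{d-1}}{\pi_{i-1}}.
$$
Hence $n_iw_i|\EE v|=2$ and $n_iw_i^2\,\EE v^2\le Ci^d\pi_i/\pi_{i-1}=C/i$. Now use $\log(1+u)\ge u-u^2$ for $u\ge-1/2$. Chebyshev's inequality for the linear term and Markov's inequality for the quadratic term give
$$
	\sum_{1\le t'\le n_i,\ t'\ne t}\log f_{t'}(\theta)\ge-4
$$
except with conditional probability at most $C/i$.

The probability that some $t\le n_i$ has first coordinate $i$ and violates this bound is thus at most $n_i\pi_i\,C/i=O(i^{-2})$, which is summable. Consequently $\Lambda_{n_i}\ge d\log i-5$ infinitely often a.s. Since $\log\log n_i\sim\log i$, this proves (b). \qed

\appendix

\section{Polynomial approximation}

\begin{lem}\label{lem:approx}
Consider a model with $d$ parameters.
\begin{enumerate}
\item[(a)] Suppose it is $C^s$ with $s\ge d$. For all large integers $\nu$, the set $\Theta$ is covered by at most $C\nu^d$ subsets $Q$ with the following property. There are kernels $q^Q_\theta$, polynomial in $\theta$ of degree at most $s$, and $\rho_Q$, such that $|p_\theta-q^Q_\theta|\le\rho_Q$ for $\theta\in Q$ and $\|\rho_Q\|\le C\nu^{-s}$.
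\item[(b)] If it is smooth, then $\DD(\varepsilon)=\varepsilon^{-o(1)}$ as $\varepsilon\to0$.
\item[(c)] If it is analytic, then $\DD(\varepsilon)=O(\log(1/\varepsilon))$ as $\varepsilon\to0$.
\end{enumerate}
In each case $\|\sup_{\theta\in\Theta}p_\theta\|<\infty$.
\end{lem}

\begin{proof}
(a) For large $\nu$, the closed cubes of the grid $\nu^{-1}\mathbb{Z}^d$ that meet $\Theta$ lie in $U$, and there are at most $C\nu^d$ of them. Let $Q$ be such a cube. We use the averaged Taylor polynomial $T_Qu$ of a function $u\in C^s(Q)$. It has degree less than $s$, and its coefficients are integrals over $Q$ of the derivatives of $u$ of order less than $s$ against bounded weights. For $s\ge d$ it satisfies \cite[Proposition 4.3.2]{BS08}
$$
	\sup_Q|u-T_Qu|\le C_{s,d}\,\nu^{d-s}\sum_{|\alpha|=s}\int_Q|\partial^\alpha u|\,d\theta .
$$
Apply this to $u(\theta)=p_\theta(y|z)$, and let $\rho_Q(y|z)$ be the right side. By Fubini's theorem, $\|\rho_Q\|\le C\nu^{d-s}\nu^{-d}$. The coefficients of $T_Qu$ also have finite norm, so $\|\sup_\Theta p_\theta\|<\infty$.

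(b) Take $\rho=\sum_Q\rho_Q$ in (a), with no exceptional set. This is a $(C\nu^d,s,C\nu^{d-s})$-approximation. Hence $\DD(\varepsilon)\le C_s\,\varepsilon^{-1/(s-d)}$ for every $s>d$.

(c) Cover $\Theta$ by finitely many polydiscs of some radius $r$, with real centers, such that the concentric closed polydiscs of radius $2r$ lie in $U$. For one of them, let $\bar p$ be the average of $|p_\theta|$ over the torus of radius $2r$, so that $\|\bar p\|<\infty$. The Taylor coefficient of index $\alpha$ at the center has modulus at most $(2r)^{-|\alpha|}\bar p$. On the polydisc of radius $r$ we therefore have $|p_\theta|\le2^d\bar p$. Truncating the series at degree $D$ leaves an error of at most
$$
	\bar p\sum_{|\alpha|>D}2^{-|\alpha|}\le C\bar p\,e^{-D/2}.
$$
Taking real parts and summing the errors over the polydiscs, we obtain an $(N,D,Ce^{-D/2})$-approximation with $N$ independent of $D$.
\end{proof}

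\end{document}
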